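\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{TA}{Theorem A}
\newtheorem*{TB}{Theorem B}
\newtheorem*{TC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{definition*}{Definition}

\newcommand{\on}{\operatorname}
\newcommand{\mc}{\mathcal}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\Hom}{\on{Hom}}
\newcommand{\pt}{\pi^{\mathrm{top}}}
\newcommand{\s}{\subseteq}
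\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}

\title{Every simply connected variety has an anabelian cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Grothendieck's proper anabelian varieties are iterated fibrations in hyperbolic curves. We show that there are many more. Every smooth projective variety with trivial, or virtually abelian, fundamental group has, over a finite extension of the base field, a finite ramified cover by a smooth projective variety which satisfies the section conjecture over $p$-adic fields and the hom conjecture for open homomorphisms over sub-$p$-adic fields. Over finitely generated fields, these covers satisfy the whole of Grothendieck's main conjecture if curves do, and over $\Q$ we obtain unconditional cases of the section conjecture. The covers are not $K(\pi,1)$ spaces. We also prove that being anabelian is not invariant under deformation, so that it has no topological characterization.
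\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Anabelian varieties of higher dimension}

Let $X,T$ be smooth varieties over a field $k$ of characteristic $0$, with $X$ proper, and let $\Gamma_k$ be the absolute Galois group. Consider the map
\[\Hom_k(T,X)\to\on{Hom-ext}_{\Gamma_k}(\pi_1(T),\pi_1(X)),\]
whose target is the set of continuous homomorphisms over $\Gamma_k$ up to conjugation by $\pi_1(X_{\bar k})$. The main conjecture of Grothendieck's letter to Faltings \cite{gro97} predicts that this map is bijective if $k$ is finitely generated over $\Q$ and $X$ is \emph{anabelian}. This is the \emph{hom conjecture}, and the case $T=\on{Spec}k$ is the \emph{section conjecture}. The letter leaves open which varieties are anabelian. The proper examples it gives are the \emph{elementary anabelian varieties}, that is, towers of smooth fibrations in hyperbolic curves.

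Bresciani \cite{bre21} turned the conjecture into a definition. Let $\Pi_{X/k}(L)$ be the groupoid of Galois sections of $X_L$. He calls $X$ \emph{printable} if $X(L)\to\Pi_{X/k}(L)$ is an equivalence for all finitely generated extensions $L/k$, and \emph{fff} if these functors are fully faithful. He proves that printable varieties satisfy the hom conjecture, and that elementary anabelian varieties are printable if hyperbolic curves are. He also proves that, for $k\s\C$ finitely generated, printability only depends on $X_\C$, and he points out that no geometric description of the resulting class of complex varieties is available \cite[Remark 6.7]{bre21}.

For curves there are two fundamental theorems. A field is \emph{$p$-adic} if it is finite over $\Q_p$, and \emph{sub-$p$-adic} if it embeds in a finitely generated extension of $\Q_p$, for some prime $p$. Let $C$ be a smooth, proper curve of genus at least $2$ over a field $L$.
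\begin{itemize}
\item[(M)] If $L$ is sub-$p$-adic and $T/L$ is a smooth variety, dominant morphisms $T\to C$ correspond bijectively to the classes of open homomorphisms $\pi_1(T)\to\pi_1(C)$ over $\Gamma_L$. This is due to Mochizuki \cite[Theorem A]{moc99}.
\item[(S)] If $L$ is $p$-adic, $C$ satisfies the section conjecture. This is proved in the recent preprint \cite[Theorem 1.1]{oai26}.
\end{itemize}
In higher dimension, isomorphisms between the fundamental groups of elementary anabelian varieties are now known to be geometric, by work of Carlson \cite{car26} following Mochizuki, Hoshi \cite{hos14} and Schmidt--Stix \cite{ss16}. Ihara and Nakamura \cite{in97} showed that some other natural candidates, such as Siegel modular varieties, are not anabelian.

Elementary anabelian varieties are very special. They are $K(\pi,1)$ spaces, and it is natural to expect this much of any variety whose points and morphisms are controlled by its fundamental group. We will show that this expectation is wrong, and that anabelian varieties are abundant.

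\subsection{Coabelian varieties}

Abelian varieties are not anabelian, but their fundamental groups do distinguish rational points. An equation with values in an abelian variety can therefore be tested on Galois sections. This suggests the following notion.

\begin{definition*}
Let $X$ be a smooth, projective variety over $k$. A \emph{presentation} of $X$ is a closed embedding in a product $P=C_1\times\dots\times C_r$ of hyperbolic curves, dominating each factor, together with a morphism $\sigma:P\to Q$ to an abelian variety, such that $\sigma(X)=0$ and
\[1\to\pi_1(X_{\bar k})\to\pi_1(P_{\bar k})\to\pi_1(Q_{\bar k})\to1\]
is exact. The \emph{hull} of the presentation is the reduced fiber $X^+=\sigma^{-1}(0)_{\rm red}$. We say that $X$ is \emph{coabelian} if it has a presentation with $X=X^+$.
\end{definition*}

The name is borrowed from group theory. Examples which are not products were found by Dimca, Papadima and Suciu \cite{dps09} in their study of finiteness properties of K\"ahler groups, and further ones by Llosa Isenrich \cite{llo20}. They are general fibers of suitable surjections $P\to Q$. We have not seen them considered in anabelian geometry. Our examples will instead be very special fibers, and this is what allows them to dominate a prescribed variety.

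\subsection{Results of the paper}

By a \emph{finite cover} we mean a finite, surjective morphism, usually ramified.

\begin{TA}[\ref{anab}, \ref{main}]
Let $Y$ be a smooth, projective variety of dimension at least $2$ over a sub-$p$-adic field $k$, and assume that $\pi_1(Y_{\bar k})$ has an open abelian subgroup. After a finite extension of $k$, there is a finite cover $X\to Y$ with $X$ smooth, projective, coabelian and not a $K(\pi,1)$. It has the following properties.
\begin{enumerate}
\item[(i)] $X$ satisfies the section conjecture over every $p$-adic field containing $k$.
\item[(ii)] For every sub-$p$-adic field $L\supseteq k$ and every smooth variety $T/L$, each open homomorphism $\pi_1(T)\to\pi_1(X_L)$ over $\Gamma_L$ is induced by a unique morphism $T\to X_L$.
\item[(iii)] If hyperbolic curves satisfy the section conjecture over the finitely generated extensions of $k$, then $X$ is printable and satisfies the hom conjecture.
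\end{enumerate}
No extension of $k$ is needed if $Y_{\bar k}$ is simply connected of dimension at least $3$.
\end{TA}

The theorem applies, for instance, to K3 surfaces, Fano varieties, abelian varieties and smooth complete intersections of dimension at least $2$. It implies that, up to a Tate twist, the motive of any smooth projective variety is a summand of the motive of a variety satisfying (i), (ii) and (iii), see Corollary~\ref{motive}.

Over $\Q$, a twist of the cover satisfies the section conjecture itself.

\begin{TB}[\ref{global}]
Let $Y/\Q$ be smooth, projective and geometrically simply connected of dimension at least $3$, and let $y\in Y(\Q)$. There is a finite cover $X\to Y$, with $X$ smooth and projective, which has a rational point over $y$ and satisfies the section conjecture over $\Q$.
\end{TB}

Printability is a property of the complex variety. One might hope that it is a property of the underlying manifold, as is predicted for curves. The next result excludes this for each of the properties in Theorem A.

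\begin{TC}[\ref{deform}]
For every $n\ge3$ there is a smooth, projective family of $n$-dimensional varieties $X_b$, over an open neighbourhood of $0$ in $\mathbb A^1_\Q$, such that $X_b$ satisfies (i), (ii) and (iii) for all closed points $b\ne0$, while $X_0$ violates (i) and (ii) and is not printable.
\end{TC}

We do not prove the section conjecture for curves over number fields, so that printability in (iii) is conditional. We also do not know whether the hypothesis on $\pi_1(Y_{\bar k})$ can be dropped; Remark~\ref{general} says what the construction gives without it. The preprint (S) is used only for assertion (i), for Corollary~\ref{criterion} and for Theorem B.

The cover is built in two steps. First we cover $Y$ by a subvariety $V$ of an abelian variety $A$. Then we choose a family of very ample divisors of $V$ parametrized by a curve $C$, and let $X$ be the variety of points of $V$ together with an ordering of the $d$ members of the family passing through them. For a suitable family, $A$ embeds in the Jacobian $J$ of $C$, and Mukai's theorem \cite{muk81} shows that $X$ is a whole fiber of $C^d\to J/A$.

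The main work is to compute $\pi_1(X)$ exactly. Groups of the same shape appear for Galois closures of generic projections, studied by Moishezon--Teicher \cite{mt87} and Liedtke \cite{lie10}, and a related central extension was identified by Sinchuk \cite{sin17}. Our computation combines a connectedness argument in the spirit of Nori \cite{nor83} with a use of Wirtinger presentations that goes back to Whitehead, see \cite{fr92}.

\subsection{Conventions and notations}

The base field $k$ is sub-$p$-adic, and we fix an embedding $k\s\C$. Varieties are geometrically connected, and curves are smooth and proper. We write $\pi_1$ for \'etale fundamental groups and $\pt_i$ for homotopy groups of spaces of complex points. The full Tate module of an abelian variety $A$ is $TA$, and its dual variety is $A^\vee$.

The objects of $\Pi_{X/k}(L)$ are the sections of $\pi_1(X_L)\to\Gamma_L$, and the arrows are the conjugations by elements of $\pi_1(X_{\bar L})$. A section is \emph{geometric} if it comes from a point of $X(L)$.

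A \emph{general} element of a $k$-vector space is one lying in a suitable dense, Zariski open subset of the complexification. Such elements exist because $k$ is infinite. A set of negative dimension is empty.

\section{Coabelian varieties are anabelian}

We start with a well known fact.

\begin{lemma}\label{kummer}
Let $Q$ be an abelian variety over a sub-$p$-adic field $L$. Then $(TQ)^{\Gamma_L}=0$, and the Kummer map $Q(L)\to H^1(L,TQ)$ is injective. Moreover, products of hyperbolic curves over $L$ are fff.
\end{lemma}
\begin{proof}
The first two claims follow from $\bigcap_m mQ(L)=0$. To prove this, we may assume $L$ finitely generated over $\Q_p$. If $L$ is $p$-adic, it holds because $Q(L)$ is profinite. In general, extend $Q$ to an abelian scheme over a smooth, connected $\Q_p$-scheme with function field $L$. Every $L$-point extends to a section. Thus a point divisible by all integers vanishes at all closed points, and is zero.

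Using Jacobians, we deduce that the section map is injective for all hyperbolic curves over all finitely generated extensions of $L$. Such curves are then fff by \cite[Proposition 3.1]{bre21}, and so are their products.
\end{proof}

\begin{proposition}\label{hull}
Let $(P,\sigma)$ be a presentation of $X$, and let $L\supseteq k$ be sub-$p$-adic.
\begin{enumerate}
\item[(i)] Let $E\to\Gamma_L$ be a surjection of profinite groups. If two homomorphisms $E\to\pi_1(X_L)$ over $\Gamma_L$ are conjugate by $g\in\pi_1(P_{\bar L})$, then $g\in\pi_1(X_{\bar L})$. In particular, $\Pi_{X/k}(L)\to\Pi_{P/k}(L)$ is fully faithful.
\item[(ii)] The section of a point $x\in P(L)$ comes from $\Pi_{X/k}(L)$ if and only if $x\in X^+(L)$.
\item[(iii)] If $X^+(L)\ne X(L)$, then $X$ has a non-geometric section over $L$.
\end{enumerate}
\end{proposition}
\begin{proof}
Take the base point on $X$. It maps to the origin of $Q$, so that $\pi_1(Q_L)=TQ\rtimes\Gamma_L$. By the exact sequence of the presentation, $\pi_1(X_L)$ is the inverse image of the subgroup $\Gamma_L$ in $\pi_1(P_L)$.

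In (i), the element $\sigma_*(g)\in TQ$ commutes with $\Gamma_L$, hence it is trivial by Lemma~\ref{kummer}. For (ii), since $\pi_1(P_{\bar L})\to TQ$ is surjective, a section of $P$ can be conjugated into $\pi_1(X_L)$ if and only if its class in $H^1(L,TQ)$ vanishes. For the section of $x$, this class is the Kummer class of $\sigma(x)$, and we apply Lemma~\ref{kummer} again. Finally, (iii) follows from (ii) because distinct points of $P$ have non-isomorphic sections.
\end{proof}

\begin{theorem}\label{anab}
Let $X=X^+\s P=\prod_iC_i$ be coabelian, and let $L\supseteq k$ be sub-$p$-adic. Then $X(L)\to\Pi_{X/k}(L)$ is fully faithful, and a section of $X_L$ is geometric if its images in the curves $C_i$ are geometric. Moreover, $X$ has properties (i), (ii) and (iii) of Theorem A.
\end{theorem}
\begin{proof}
Since $P$ is fff, the first sentence follows from Proposition~\ref{hull}. Together with (S), it gives property (i). It also gives printability in (iii), and printability implies the hom conjecture by \cite[Theorem C]{bre21}.

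Let $\phi:\pi_1(T)\to\pi_1(X_L)$ be open. Since $X$ dominates $C_i$, the composite $\pi_1(T)\to\pi_1(C_{i,L})$ is open. By (M), there is a unique morphism $g:T\to P_L$ inducing the composite $\pi_1(T)\to\pi_1(P_L)$. The function field $L(T)$ is sub-$p$-adic, and the section of the point of $P(L(T))$ defined by $g$ comes from $X$. By Proposition~\ref{hull}.(ii) this point lies in $X$, hence $g$ factors through $X_L$. By Proposition~\ref{hull}.(i), the resulting morphism $T\to X_L$ induces $\phi$.
\end{proof}

For varieties with a presentation, we get a purely geometric criterion.

\begin{corollary}\label{criterion}
Assume that $k$ is $p$-adic and that $X$ has a presentation. Then $X$ satisfies the section conjecture over all finite extensions of $k$ if and only if $X=X^+$.
\end{corollary}
\begin{proof}
Combine Theorem~\ref{anab} with Proposition~\ref{hull}.(iii).
\end{proof}

\section{Passing to a subvariety of an abelian variety}

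\begin{definition}\label{admdef}
Let $A$ be an abelian variety over $k$. An \emph{admissible pair} in $A$ is a smooth, closed subvariety $V\s A$ of dimension $n\ge3$ with a line bundle $M$ on $V$ such that
\begin{enumerate}
\item[(a)] $M\otimes\alpha|_V$ is very ample and has no higher cohomology, for all $\alpha\in A^\vee(\C)$;
\item[(b)] $c_1(M)$ takes the value $1$ on some element of $\pt_2(V)$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{prep}
Let $Y$ be a smooth, projective variety of dimension $m\ge2$, with a morphism to an abelian variety $A_0$, possibly zero. Set $n=\max(m,3)$, and let $B$ be an abelian variety with $\dim B>2n$. There are an admissible pair $(V,M)$ of dimension $n$ in $A=A_0\times B$ and a surjective morphism $h:V\to Y$ over $A_0$, with fibers of dimension $n-m$, such that
\[\pt_1(V)\xrightarrow{\ \sim\ }\pt_1(Y)\times\pt_1(B).\]
Given $y\in Y(k)$, we can arrange that $V$ has a rational point over $y$.
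\end{lemma}
\begin{proof}
Embed $Z=Y\times\PP^1\times B$ in a projective space, and set $c=\dim Z-n$. Fix $e>m$, and let $V\s Z$ be cut out by $c$ general hypersurfaces of degree $e$. If $y$ is given, we take them general among those containing $v_0=(y,0,0)$. The successive intersections are smooth by Bertini's theorem. By the Lefschetz theorem, $V$ is geometrically connected and $\pt_i(V)=\pt_i(Z)$ for $i=1,2$.

A subvariety of positive dimension imposes at least $e>\dim Y$ conditions on our hypersurfaces. Hence each hypersurface contains no component of any fiber, over $Y$, of the intersection of the preceding ones. This proves the claim about the fibers of $h$.

The subschemes of length $2$ of the fibers of $Z\to B$ form a family of dimension $2(m+1)+\dim B<2c$, and each one not containing $v_0$ imposes $2c$ conditions on the $c$ equations. Those containing $v_0$ form a family of dimension $m+1<c$, and each imposes $c$ conditions. So $V$ contains none of them, and $V\to B$ is a closed embedding. The same then holds for $V\to A$.

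Let $\Theta$ be very ample on $A$, and let $M=\OO_{\PP^1}(1)|_V\otimes\Theta^r|_V$ with $r\gg0$. Each $\Theta^r\otimes\alpha$ is a translate of $\Theta^r$, so (a) follows from Kodaira vanishing. The class of $\PP^1$ in $\pt_2(Z)=\pt_2(V)$ gives (b), because $\pt_2(A)=0$.
\end{proof}

\section{Varieties of ordered divisors}\label{construction}

Fix an admissible pair $(V,M)$ of dimension $n$ in $A$. Let $\mc P$ be the normalized Poincar\'e bundle on $A\times A^\vee$, and write $\mc P_z$ for the line bundle on $A^\vee$ corresponding to $z\in A$. By (a), the pushforward $\mc V$ of $M\otimes\mc P$ from $V\times A^\vee$ to $A^\vee$ is a vector bundle with fibers $H^0(V,M\otimes\alpha)$.

\begin{lemma}\label{mukai}
For $z\in A(\C)$, the space $\Hom(\mc V,\mc P_z)$ has dimension $1$ if $z\in V$, and is zero otherwise.
\end{lemma}
\begin{proof}
The integral transform with kernel $\mc P$ is an equivalence between the derived categories of $A$ and $A^\vee$ \cite[Theorem 2.2]{muk81}. It sends $M$, viewed as a sheaf on $A$, to $\mc V$, and the skyscraper sheaf $\OO_z$ to $\mc P_z$. Thus $\Hom(\mc V,\mc P_z)=\Hom(M,\OO_z)$.
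\end{proof}

Let $\mc U$ be a further vector bundle on $A^\vee$. The case $\mc U=0$ suffices for everything except Section~\ref{deformsect}. Set $\mc W=\mc V\oplus\mc U$, let $q:S\to A^\vee$ be the projective bundle of lines in $\mc W$, and let $\nu=\dim S$. Define
\[L_z=\OO_S(1)\otimes q^*\mc P_z,\qquad\text{so that}\qquad H^0(S,L_z)=\Hom(\mc W,\mc P_z).\]
Projecting to $\mc V$ and evaluating at points of $V$, we get a section $f$ of $M\otimes\mc P\otimes\OO_S(1)$ on $V\times S$. For $v\in V$, the section $f(v,\cdot)$ of $L_v$ vanishes on a hyperplane subbundle of $S$. For $c\in S$, the section $f(\cdot,c)$ of $M\otimes q(c)$ has a zero locus $V_c\s V$.

Fix a very ample line bundle $\mc G$ on $S$ and an integer $e\ge2n+2$ such that $\mc G^e\otimes L_0^{-1}$ and $\mc G^e\otimes\omega_S$ are ample. Let $\TT\s H^0(S,\mc G^e)^{\nu-1}$ be the open set of those $t$ whose zero scheme $C_t$ is smooth of dimension $1$.

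\begin{lemma}\label{koszul}
Let $t\in\TT$ and $C=C_t$. Then $C$ is a hyperbolic curve, $d=\deg L_0|_C$ is at least $2n+2$, and $H^0(S,L_z)\to H^0(C,L_z)$ is bijective for all $z\in A(\C)$. The homomorphism $z\mapsto q^*\mc P_z|_C$ embeds $A$ in the Jacobian $J$ of $C$.
\end{lemma}
\begin{proof}
Let $\mc L$ be either $L_z$ or $q^*\mc P_z$. By Kodaira vanishing, $H^i(S,\mc L\otimes\mc G^{-je})=0$ for $i<\nu$ and $j\ge1$. The Koszul complex of $t$ then gives $H^0(S,\mc L)=H^0(C,\mc L)$. For $\mc L=q^*\mc P_z$, this shows that $C$ is geometrically connected and that $q^*\mc P_z|_C$ is trivial only for $z=0$. The canonical bundle of $C$ is ample by adjunction. Finally, $L_0$ is numerically equivalent to a non-zero effective divisor, hence $d\ge e^{\nu-1}$.
\end{proof}

In particular, $f(v,\cdot)$ cuts out a divisor $D_v$ of degree $d$ on $C$ for every $v\in V$. These divisors define a morphism $\delta:V\to C^{(d)}$ to the symmetric power. The \emph{variety of ordered divisors} is
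\[X=V\times_{C^{(d)}}C^d=\{(v,c_1,\dots,c_d)\mid D_v=c_1+\dots+c_d\}.\]
It is finite and flat over $V$, and $X/\Sy_d=V$. Set
\[Q=J/A,\qquad\sigma:C^d\to Q,\quad(c_1,\dots,c_d)\mapsto[\OO_C(c_1+\dots+c_d)\otimes L_0^{-1}].\]

\begin{proposition}\label{fiber}
The projection $X\to C^d$ is a closed embedding into $\sigma^{-1}(0)$. If $\Hom(\mc U,\mc P_z)=0$ for all $z\in A(\C)$, then $X$ and $\sigma^{-1}(0)$ have the same points.
\end{proposition}
\begin{proof}
The composite of $\delta$ with the map $C^{(d)}\to J$, $D\mapsto\OO_C(D)\otimes L_0^{-1}$, is the inclusion $V\s A\s J$. This proves the first claim. If $\sigma(c_1,\dots,c_d)=0$, then $\sum c_i$ is the divisor of a section of $L_z|_C$ for some $z\in A$. Under the hypothesis on $\mc U$, Lemma~\ref{koszul} gives $H^0(C,L_z)=\Hom(\mc V,\mc P_z)$. By Lemma~\ref{mukai}, $z$ lies in $V$ and $\sum c_i=D_z$.
\end{proof}

We now study $X$ locally, over $\C$. Write $D_v=\sum m_pp$, and call $\sum(m_p-1)$ the \emph{excess} of $D_v$, the sums being over its support. Choose a local coordinate $u$ of $C$ at $p$ and a local trivialization, so that $f$ becomes a function. Define
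\[\omega_{p,j}=\partial_u^{\,j}\,d_Vf\,(v,p)\in T_v^*V,\qquad0\le j<m_p,\]
where $d_V$ is the differential along $V$. Other choices change the list $\omega_{p,0},\omega_{p,1},\dots$ by an invertible triangular matrix. Lemma~\ref{position} in the appendix shows that, for general $t$, these covectors are as independent as one can expect.

\begin{proposition}\label{smooth}
Let $t$ be general. Then $X$ is smooth of pure dimension $n$. For $\kappa=1,2$, the locus where $(c_1,\dots,c_\kappa):X\to C^\kappa$ is not a submersion has dimension at most $\kappa-1$.
\end{proposition}
\begin{proof}
Near a point $x=(v,c_1,\dots,c_d)$, the scheme $X$ is defined by asking that, for each $p\in D_v$, the function $f(v',u)$ be a unit times $\prod_{i:\,c_i=p}(u-u(c_i'))$. Differentiating and reducing modulo $u^{m_p}$, we see that $T_xX$ consists of the vectors $(\dot v,\dot c_1,\dots,\dot c_d)$ such that, for all $p\in D_v$,
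\begin{equation}\label{tangent}
\omega_{p,j}(\dot v)=0\quad(j\le m_p-2),\qquad\sum_{i:\,c_i=p}\dot c_i=\lambda_p\,\omega_{p,m_p-1}(\dot v),
\end{equation}
where the $\lambda_p$ are non-zero constants.

Let $\epsilon$ be the excess of $D_v$. By Lemma~\ref{position}, we have $\epsilon\le n$, and the $\epsilon$ covectors $\omega_{p,j}$ with $j\le m_p-2$ are independent. Hence $\dim T_xX=(n-\epsilon)+\epsilon=n$. Being finite and flat over $V$, the scheme $X$ has pure dimension $n$, so it is smooth.

Add to these $\epsilon$ covectors the $\omega_{p,m_p-1}$ for $p\in\{c_1,\dots,c_\kappa\}$. If the enlarged list is independent, then \eqref{tangent} shows that $\dot c_1,\dots,\dot c_\kappa$ can be prescribed arbitrarily. The list has at most $\epsilon+\kappa$ members. By Lemma~\ref{position}, the points $v$ for which such a list is dependent form a set of dimension at most $\kappa-1$, and $X\to V$ is finite.
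\end{proof}

\section{The fundamental group}\label{groupsect}

We keep the notation of Section~\ref{construction}, with $t$ general, and work over $\C$. Set $\pi=\pt_1(C)$ and $H=H_1(C,\Z)=\pt_1(J)$. There are homomorphisms $\pi^d\to H$, given by the sum, and $\pt_1(V)\to H$, given by $V\s J$.

\begin{theorem}\label{group}
The variety $X$ is connected, and the natural homomorphism
\[\pt_1(X)\to\pt_1(V)\times_H\pi^d\]
is an isomorphism.
\end{theorem}

\subsection{Pairs of points}

Let $\Delta_{ij}\s X$ be the locus $c_i=c_j$. It is the fixed locus of the transposition $(ij)$, hence it is smooth.

\begin{lemma}\label{pairs}
The variety $X$ is connected, and $(c_1,c_2):X\to C^2$ is surjective with connected fibers. For every fiber $F$, the sequence
\[\pt_1(F)\to\pt_1(X)\to\pi^2\to1\]
is exact.
\end{lemma}
\begin{proof}
By Proposition~\ref{smooth} and symmetry, each $(c_i,c_j)$ with $i\ne j$ maps each component of $X$ onto $C^2$. So each component meets $\Delta_{ij}$, and is stable under $(ij)$. Since $\Sy_d$ permutes the components transitively, $X$ is connected. Each $\Delta_{ij}$ is a non-empty divisor.

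Since $\dim\Delta_{34}=n-1\ge2$, there is a point of $\Delta_{34}$ where $dc_1,dc_2$ are independent. They are invariant under $(34)$, so they remain independent on the tangent space of the fixed locus $\Delta_{34}$. Hence $\Delta_{34}$ dominates $C^2$.

Let $X\to Z\to C^2$ be the Stein factorization. The group $\Sy_{d-2}$ of permutations of $3,\dots,d$ acts on the irreducible surface $Z$. The transposition $(34)$ fixes the image of $\Delta_{34}$, which is all of $Z$. It follows that $\Sy_{d-2}$ acts trivially on $Z$. On the other hand, for $c\ne c'$, the quotient by $\Sy_{d-2}$ of the fiber over $(c,c')$ is $V_c\cap V_{c'}$. For general $c,c'$ this is an intersection of two ample divisors, which is connected by the Lefschetz theorem because $n\ge3$. So $\Sy_{d-2}$ acts transitively on a general fiber of $Z\to C^2$, and $Z=C^2$.

All fibers of $(c_1,c_2)$ have positive dimension, while the critical locus has dimension at most $1$. Thus all but finitely many fibers contain a point where the map is smooth. For a dominant morphism of smooth varieties with connected general fiber, having such a point in every fiber outside codimension $2$, the homotopy sequence of a general fiber is exact \cite[Lemma 1.5]{nor83}. An arbitrary fiber is a deformation retract of a neighbourhood, and this neighbourhood contains a general fiber. So the sequence is exact for every fiber.
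\end{proof}

\subsection{Reflections}

Let $\tilde X$ and $\tilde C$ be the universal covers. Let $G$ be the group of all lifts to $\tilde X$ of elements of $\Sy_d$, and let $G_0=\pi^d\rtimes\Sy_d$ be the group of all lifts to $\tilde C^d$. A lift $\tilde X\to\tilde C^d$ of the embedding $X\s C^d$ is equivariant for a homomorphism
\[\rho:G\to G_0\]
over $\Sy_d$. We call an element of $G$ or $G_0$ a \emph{reflection} if it lies over a transposition and has a fixed point. Deck transformations act freely, so reflections are involutions. Conjugates of reflections are reflections.

\begin{lemma}\label{reflections}
The map $\rho$ is a bijection from the reflections of $G$ to those of $G_0$.
\end{lemma}
\begin{proof}
By symmetry, it is enough to consider reflections over $(12)$. Those of $G_0$ are
\[(z_1,z_2,z_3,\dots)\mapsto(gz_2,g^{-1}z_1,z_3,\dots),\qquad g\in\pi.\]
They correspond bijectively to the components $\{z_1=gz_2\}$ of the inverse image in $\tilde C^2$ of the diagonal of $C^2$.

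By Lemma~\ref{pairs}, $\Delta_{12}\to C$ is proper and surjective with connected fibers. So $\Delta_{12}$ is connected and $\pt_1(\Delta_{12})\to\pi$ is surjective. Since $\Delta_{12}$ contains a fiber of $(c_1,c_2)$, the same lemma shows that the image of $\pt_1(\Delta_{12})$ in $\pt_1(X)$ is the whole inverse image of the diagonal subgroup $\pi\s\pi^2$. Let $\tilde\Delta\s\tilde X$ be the inverse image of $\Delta_{12}$. We conclude that $\pi_0(\tilde\Delta)=\pi^2/\pi$, that is, the components of $\tilde\Delta$ correspond bijectively to the sets $\{z_1=gz_2\}$.

Each point of $\tilde\Delta$ is fixed by a unique element of $G$ over $(12)$, and this element is locally constant. Hence $\pi_0(\tilde\Delta)$ maps onto the set of reflections of $G$ over $(12)$. We have just seen that the composite of this surjection with $\rho$ is a bijection onto the reflections of $G_0$ over $(12)$.
\end{proof}

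\subsection{Relations between reflections}

Let $U\s W\s C^{(d)}$ be the open sets of divisors of excess $0$ and of excess at most $1$, and let $\Sigma=W\setminus U$, a smooth hypersurface of $W$. Write $U_V,W_V$ for their inverse images in $V$. By Lemma~\ref{position}, $V\setminus W_V$ has codimension at least $2$, and $\omega_{p,0}\neq0$ at every double point $p$ of a divisor $D_v$. The latter says that $\delta$ is transverse to $\Sigma$.

A \emph{meridian} of a submanifold of real codimension $2$ is the class of a loop which follows a path, goes once around a small normal disc in either direction, and returns along the same path. The parts of $\tilde C^d$ and $\tilde X$ lying over $U$ and $U_V$ are connected Galois coverings. With compatible base points, they give surjections
\[\beta_0:\pt_1(U)\to G_0,\qquad\beta:\pt_1(U_V)\to G,\qquad\rho\beta=\beta_0\delta_*.\]
These coverings are the complements of the fixed hypersurfaces of the reflections in simply connected manifolds. So the kernels of $\beta_0$ and $\beta$ are generated by the squares of the meridians, and the images of the meridians are exactly the reflections. The meridians themselves generate the kernels of $\pt_1(U)\to\pt_1(C^{(d)})$ and $\pt_1(U_V)\to\pt_1(V)$. If $N_0\s G_0$ and $N\s G$ are the subgroups generated by the reflections, we obtain
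\begin{equation}\label{quotients}
G_0/N_0=\pt_1(C^{(d)}),\qquad G/N=\pt_1(V).
\end{equation}

\begin{lemma}\label{spheres}
We have $\pt_1(C^{(d)})=H$, and $\pt_2(W_V)\to\pt_2(W)$ is surjective.
\end{lemma}
\begin{proof}
For $c\in C$, the divisor $c+C^{(r)}\s C^{(r+1)}$ is ample \cite[VII, \S2]{acgh}. By the Lefschetz theorem, the groups $\pt_1$ and $\pt_2$ of $C^{(r)}$ do not depend on $r\ge3$. For large $r$, $C^{(r)}$ is a projective bundle over $J$. So $\pt_1(C^{(d)})=H$ and $\pt_2(C^{(d)})\simeq\Z$.

The line bundle of the divisor $c+C^{(d-1)}$ pulls back under $\delta$ to $M\otimes q(c)$. By condition (b) of Definition~\ref{admdef}, it has degree $1$ on the image of some element of $\pt_2(V)$. This image must generate $\pt_2(C^{(d)})$. Removing subvarieties of complex codimension at least $2$ from a smooth variety does not change $\pt_2$.
\end{proof}

\begin{lemma}\label{discs}
The homomorphism $\rho:N\to N_0$ is an isomorphism.
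\end{lemma}
\begin{proof}
It is surjective by Lemma~\ref{reflections}. To prove injectivity, we construct a homomorphism $\Phi:\pt_2(W,U)\to G$.

{\bf Step 1: definition of $\Phi$.} Let $\D$ be the closed disc. Represent a class by a smooth, based map $\phi:(\D,\partial\D)\to(W,U)$ transverse to $\Sigma$. The fundamental group of $\D\setminus\phi^{-1}(\Sigma)$ is freely generated by meridians, and $\beta_0\phi_*$ sends each of them to a reflection. By Lemma~\ref{reflections}, there is a unique lift
\[\lambda_\phi:\pt_1(\D\setminus\phi^{-1}(\Sigma))\to G\]
of $\beta_0\phi_*$ which sends the generators, and hence all meridians, to reflections. Set $\Phi(\phi)=\lambda_\phi(\partial\D)$.

{\bf Step 2: invariance under homotopy.} Join two representatives $\phi_0,\phi_1$ of a class by a smooth, based homotopy of pairs $\psi:\D\times[0,1]\to W$ transverse to $\Sigma$. Then $\psi^{-1}(\Sigma)$ is a tangle, disjoint from $\partial\D\times[0,1]$. The fundamental group of its complement has a Wirtinger presentation: the generators are meridians, and the relations have the form $\mu_3=\mu_1^{\pm1}\mu_2\mu_1^{\mp1}$.

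Send each generator $\mu$ to the reflection of $G$ over $\beta_0\psi_*(\mu)$. The two sides of a relation go to reflections with the same image in $G_0$, and these are equal by Lemma~\ref{reflections}. We get a lift of $\beta_0\psi_*$ sending meridians to reflections. By uniqueness, it restricts to $\lambda_{\phi_0}$ and $\lambda_{\phi_1}$. The two boundary circles are homotopic in the complement of the tangle, hence $\Phi(\phi_0)=\Phi(\phi_1)$. Uniqueness of the lifts also shows that $\Phi$ respects the juxtaposition of discs. So $\Phi$ is a well defined homomorphism.

{\bf Step 3: discs in $V$.} Let $\chi:(\D,\partial\D)\to(W_V,U_V)$ be transverse to $\delta^{-1}(\Sigma)$. Then $\beta\chi_*$ has the property characterizing $\lambda_{\delta\chi}$, so that
\begin{equation}\label{discV}
\Phi(\delta\chi)=\beta(\partial\chi).
\end{equation}
In particular $\Phi$ vanishes on the image of $\pt_2(W_V)$, which is the image of $\pt_2(W)$ by Lemma~\ref{spheres}. By the exact sequence
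\[\pt_2(W)\to\pt_2(W,U)\to\pt_1(U)\to\pt_1(W),\]
$\Phi$ induces a homomorphism $\bar\Phi:\ker(\pt_1(U)\to\pt_1(W))\to G$. A meridian bounds a disc meeting $\Sigma$ once, hence $\bar\Phi$ sends it to a reflection. Therefore $\bar\Phi$ kills the squares of all meridians, and so it kills $\ker\beta_0$.

Any element of $N$ has the form $\beta(\gamma)$, where $\gamma$ bounds a disc in $W_V$. By \eqref{discV}, $\beta(\gamma)=\bar\Phi(\delta_*\gamma)$. If $\rho\beta(\gamma)=1$, then $\delta_*\gamma\in\ker\beta_0$, and hence $\beta(\gamma)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{group}]
Connectedness is part of Lemma~\ref{pairs}. By \eqref{quotients} and Lemmas~\ref{spheres} and~\ref{discs}, the map $G\to\pt_1(V)\times_HG_0$ is an isomorphism. Now take the kernels of the projections to $\Sy_d$.
\end{proof}

\subsection{Profinite completion}

\begin{lemma}\label{profinite}
Assume that $\pi_1(V_{\bar k})\to TA$ is an isomorphism. For $r\ge2$, the profinite completion of $E=\pt_1(V)\times_H\pi^r$ maps isomorphically onto the kernel of the surjection $\hat\pi^r\to TQ$.
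\end{lemma}
\begin{proof}
Let $K$ be the kernel of $\pi^r\to H$, and let $a,a'$ range over a finite generating set of $\pi$. Consider the elements with $a,a^{-1}$ in two positions, and those with $[a,a']$ in one position, the other entries being trivial. The group they generate surjects on each factor. Hence it contains $[\pi,\pi]^r$, and it follows that it is $K$. So $K$ is finitely generated.

Since $H$ is free abelian, it is good in the sense of Serre, and $1\to\hat K\to\hat\pi^r\to\hat H\to1$ is exact \cite[I, \S2.6, Exercises]{ser94}. Comparing with the exact sequence $\hat K\to\hat E\to\pi_1(V_{\bar k})\to1$, we get
\begin{equation}\label{completion}
\hat E=\pi_1(V_{\bar k})\times_{\hat H}\hat\pi^r.
\end{equation}
By hypothesis, $\pi_1(V_{\bar k})=TA$ is the kernel of $\hat H=TJ\to TQ$.
\end{proof}

\section{Anabelian covers}

\begin{theorem}\label{main}
Let $Y$ be a smooth, projective variety of dimension $m\ge2$ such that $\pi_1(Y_{\bar k})$ has an open abelian subgroup. After a finite extension of $k$, there is a finite cover $X\to Y$ with $X$ coabelian and not a $K(\pi,1)$, in either the topological or the \'etale sense. No extension is needed if $Y_{\bar k}$ is simply connected and $m\ge3$.
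\end{theorem}
\begin{proof}
The group $\pi_1(Y_{\bar k})$ is the completion of a finitely generated group, so it has an open, torsion free abelian subgroup. Pass to the corresponding \'etale cover, over a finite extension of $k$ where it has a rational point. We may then assume that the Albanese morphism $Y\to A_0$ is an isomorphism on geometric fundamental groups. If $Y_{\bar k}$ is simply connected, we just take $A_0=0$.

Let $(V,M)$ and $h$ be given by Lemma~\ref{prep}, so that $\pi_1(V_{\bar k})=TA$. Apply the construction of Section~\ref{construction} with $\mc U=0$ and with a general $t$ defined over $k$. The resulting $X$ is smooth by Proposition~\ref{smooth}, and it is geometrically connected and dominates each factor of $C^d$ by Lemma~\ref{pairs}. By Theorem~\ref{group} and Lemma~\ref{profinite}, $(C^d,\sigma)$ is a presentation. By Proposition~\ref{fiber}, $X=X^+$. If $m\ge3$, then $X\to V\to Y$ is the desired cover.

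{\bf Surfaces.} Suppose $m=2$. Then $V$ and $X$ are threefolds, and the fibers of $h$ have dimension $1$. Since $V$ contains no rational curves, each component of a fiber imposes at least $3$ conditions on the very ample system $|M|$. As $\dim Y=2$, a general member of $|M|$ contains no such component. So the open set of points $c\in S$ with $V_c$ finite over $Y$ is not empty, and $C$ meets it for general $t$.

After a finite extension of $k$, choose $c\in C(k)$ in this open set which is a regular value of $c_1:X\to C$. By Lemma~\ref{pairs}, the fiber $X_c\s C^{d-1}$ is a smooth, geometrically connected surface dominating each factor. It is finite over $V_c$, hence it is a finite cover of $Y$. It is the reduced fiber over $0$ of $\sigma(c,\cdot):C^{d-1}\to Q$.

By Proposition~\ref{smooth}, $c_1$ has finitely many critical points. Thus $X\times_C\tilde C$ is obtained from $X_c$, up to homotopy, by attaching cells of dimension $3$, and
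\[\pt_1(X_c)=\ker(\pt_1(X)\to\pi),\]
see \cite[Theorem C]{dps09}. By Theorem~\ref{group}, this kernel is $\pt_1(V)\times_H\pi^{d-1}$. Lemma~\ref{profinite} shows that $X_c$ is coabelian, and we replace $X$ with $X_c$.

{\bf The cover is not aspherical.} In both cases, $\pt_1(X)$ contains $[\pi,\pi]^{d-1}$, hence a copy of $\Z^{d-1}$. Similarly, since $\hat\pi$ is torsion free and non-abelian, $\pi_1(X_{\bar k})$ contains $\Z_\ell^{d-1}$ for some prime $\ell$. Both groups therefore have cohomological dimension at least $d-1>2\dim X$, which is impossible for a $K(\pi,1)$.
\end{proof}

In particular, these covers are not elementary anabelian, even in the wider sense of \cite[\S10]{bre21}: elementary anabelian stacks are $K(\pi,1)$ spaces.

\begin{corollary}\label{motive}
For every smooth, projective variety $Z$ over $k$, there is a coabelian variety $X$ over $k$ such that the rational Chow motive $\mathfrak h(Z)(-1)$ is a direct summand of $\mathfrak h(X)$.
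\end{corollary}
\begin{proof}
Embed $Z$ in a projective space with codimension at least $3$, and let $Y$ be the blow-up along $Z$. Then $Y_{\bar k}$ is simply connected, and $\mathfrak h(Z)(-1)$ is a summand of $\mathfrak h(Y)$. If $X\to Y$ is a finite cover as in Theorem~\ref{main}, then $\mathfrak h(Y)$ is a summand of $\mathfrak h(X)$.
\end{proof}

\begin{remark}\label{general}
Let $Y$ have arbitrary fundamental group, and run the construction with $A_0=0$. Formula \eqref{completion} still holds, and it gives $\pi_1(X_{\bar k})=\pi_1(Y_{\bar k})\times\ker(\sigma_*)$. The proof of Proposition~\ref{hull}, together with (S), then yields
\[\Pi_{X/k}(L)\simeq\Pi_{Y/k}(L)\times X(L)\]
for every $p$-adic field $L\supseteq k$. So the sections of $Y$ account for the whole failure of the section conjecture for $X$.
\end{remark}

\section{The section conjecture over number fields}

We need the following known consequence of a theorem of Stoll.

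\begin{lemma}\label{stoll}
Let $C$ be a hyperbolic curve over a totally imaginary number field $L$, and let $Z\s C$ be a finite subscheme. Let $s$ be a section which, at every finite place $\mathfrak p$, comes from a point of $Z(L_{\mathfrak p})$. Then $s$ is geometric.
\end{lemma}
\begin{proof}
Let $C'\to C$ be the \'etale cover given by an open subgroup of $\pi_1(C)$ containing $s(\Gamma_L)$, and let $Z'$ be the inverse image of $Z$. Viewed as a section of $C'$, $s$ comes locally from points of $Z'$. The resulting adelic point survives finite descent: its evaluations on a torsor under a finite group scheme are the localizations of the pullback of the torsor along $s$. By \cite[Theorem 8.2]{sto07}, an adelic point of a finite subscheme of a curve of positive genus which survives finite abelian descent is rational. So the finite sets $Z'(L)$ are not empty. An element of their inverse limit, as $C'$ varies, gives a rational point of $C$ with section $s$.
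\end{proof}

\begin{theorem}\label{global}
Let $k$ be a number field over which there is a non-zero abelian variety $B_0$ with finite Mordell--Weil and Tate--Shafarevich groups. Let $Y/k$ be smooth, projective and geometrically simply connected of dimension at least $3$, and let $y\in Y(k)$. There is a finite cover $X'\to Y$, which becomes coabelian over a finite extension of $k$, such that $X'$ has a rational point over $y$ and $X'(k)\to\Pi_{X'/k}(k)$ is an equivalence.
\end{theorem}

For $k=\Q$ one can take $B_0=X_0(11)$, by Kolyvagin's theorem \cite{kol88}.

\begin{proof}
In the proof of Theorem~\ref{main}, take $A=B$ to be a power of $B_0$, and choose $V$ with a rational point $v_0$ over $y$. For general $t$, the divisor $D_{v_0}$ is reduced by Bertini's theorem, so the fiber of $X\to V$ over $v_0$ is an $\Sy_d$-torsor. Let $X'\to V$ be the twist of $X$ by this torsor. It has a rational point over $v_0$. Choose a finite, Galois, totally imaginary extension $L/k$ with $X'_L\simeq X_L$ over $V_L$.

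We use Galois descent for sections \cite[Lemma 2.2]{bre21}: if the section functor is fully faithful over a finite Galois extension, then it is fully faithful over the base, and a section which becomes geometric over the extension is geometric. With Theorem~\ref{anab}, this shows that $X'(k)\to\Pi_{X'/k}(k)$ is fully faithful. It also shows that any $s\in\Pi_{X'/k}(k)$ comes from a point $x_{\mathfrak p}\in X'(k_{\mathfrak p})$ at each finite place $\mathfrak p$.

Let $\xi\in H^1(k,TA)$ be the image of $s$ under $X'\to A$. Since $A(k)$ is finite, Kummer theory gives an exact sequence
\[0\to A(k)\to H^1(k,TA)\to\varprojlim_mH^1(k,A)[m].\]
The image of $\xi$ in the last group is trivial at the finite places because of the points $x_{\mathfrak p}$. It is trivial at the infinite places because there $H^1$ is killed by $2$. So it lies in the Tate module of the Tate--Shafarevich group, which is zero. Thus $\xi$ is the class of a point $a\in A(k)$. By Lemma~\ref{kummer}, every $x_{\mathfrak p}$ lies in the fiber of $X'\to A$ over $a$, which is finite.

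Lemma~\ref{stoll} now applies to the image of $s_L$ in each factor of $C_L^d$, and shows that these images are geometric. By Theorem~\ref{anab} $s_L$ is geometric, and by descent so is $s$.
\end{proof}

\section{Being anabelian is not a topological property}\label{deformsect}

\begin{theorem}\label{deform}
Let $Y/k$ be smooth, projective and geometrically simply connected of dimension $n\ge3$. There is a smooth, projective family $(X_b)$ of finite covers of $Y$, over an open neighbourhood of $0$ in $\mathbb A^1_k$, with the following properties.
\begin{enumerate}
\item[(i)] $X_b$ is coabelian for every closed point $b\ne0$.
\item[(ii)] There is a finite extension $k'/k$ such that $X_0$ violates the section conjecture over every sub-$p$-adic field containing $k'$.
\item[(iii)] There are a smooth, projective variety $X'$ of dimension $n+1$ and an isomorphism $\pi_1(X')\simeq\pi_1(X_0)$ over $\Gamma_k$ which is not induced by any morphism $X'\to X_0$.
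\end{enumerate}
\end{theorem}
\begin{proof}
Let $A$ be an abelian variety of dimension greater than $2n+2$. Apply Lemma~\ref{prep} to $Y$ and to $Y\times\PP^1$, with $A_0=0$ and $B=A$. We obtain admissible pairs $(V,M)$ and $(V',M')$ in $A$, of dimensions $n$ and $n+1$, both with geometric fundamental group $TA$. Let $\mc V,\mc V'$ be the associated bundles on $A^\vee$.

For a sufficiently ample line bundle $\mc H$ on $A^\vee$, there is an exact sequence of vector bundles
\[0\to\mc V'\to\mc H^{\oplus r}\to\mc F\to0.\]
Multiplying its extension class by the coordinate $b$ of $\mathbb A^1$, we get a family of bundles $\mc U_b$ with $\mc U_0=\mc V'\oplus\mc F$ and $\mc U_b\simeq\mc H^{\oplus r}$ for $b\ne0$. Let $(S_b)$ be the family of projective bundles of lines in $\mc V\oplus\mc U_b$, and let $\mc G$ be relatively very ample on it.

Choose $e\gg0$ and a general $t$ on $S_0$, and extend $t$ to the family. Near $b=0$ the curves $C_b$ are smooth and the ampleness conditions on $\mc G^e$ continue to hold. So Section~\ref{construction}, applied to $(V,M)$, gives a flat, projective family $X_b\s C_b^d$ of finite covers of $V$. The fiber $X_0$ is smooth by Proposition~\ref{smooth}. After shrinking the base, all fibers are smooth.

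The conclusion of Theorem~\ref{group} holds for $X_0$. By Ehresmann's theorem, applied to the families $(X_b)$ and $(C_b)$, it holds for every fiber. In particular $X_b$ dominates each factor of $C_b^d$, and by Lemma~\ref{profinite} $(C_b^d,\sigma_b)$ is a presentation of $X_b$. For $b\ne0$ we have $\Hom(\mc U_b,\mc P_z)=0$ for all $z$, because $\mc H$ is ample. Proposition~\ref{fiber} gives (i).

For $b=0$, the bundle $\mc V\oplus\mc U_0$ also has $\mc V'$ as a direct summand. So we may apply Sections~\ref{construction} and~\ref{groupsect} to $(V',M')$, with the same $S_0$, $C_0$ and $\sigma_0$. This gives a smooth variety $X'\s C_0^d$ of dimension $n+1$, for which $(C_0^d,\sigma_0)$ is again a presentation. It lies in the hull of $X_0$ and, by dimension, not in $X_0$. Let $k'$ be the residue field of a closed point of $X'\setminus X_0$. Then (ii) follows from Proposition~\ref{hull}.(iii).

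Finally, up to conjugation by the geometric fundamental group, $\pi_1(X')$ and $\pi_1(X_0)$ are the same subgroup of $\pi_1(C_0^d)$, namely the inverse image under $\sigma_{0*}$ of the section of the origin. Suppose that a morphism $X'\to X_0$ induces the resulting isomorphism. By the injectivity part of (M), its composite with $X_0\s C_0^d$ is the inclusion of $X'$. This is impossible, and (iii) follows.
\end{proof}

Theorem C is the case $k=\Q$, $Y=\PP^n$. All the manifolds $X_b(\C)$ are diffeomorphic.

\appendix
\section{General position}

We use the notation of Section~\ref{construction}, and work over $\C$.

\begin{lemma}\label{position}
A general $t\in\TT$ has the following property. Let $m_1,\dots,m_r\ge1$ be integers with $\sum m_i\le2n+2$, and let $0\le l_i\le m_i$. Set $\epsilon=\sum(m_i-1)$ and $l=\sum l_i$. Let $R\s V\times C^r$ be the set of $(v,p_1,\dots,p_r)$ such that the $p_i$ are distinct and $D_v\ge\sum m_ip_i$. Let $R'\s R$ be the subset where the $l$ covectors $\omega_{p_i,j}$, $j<l_i$, are linearly dependent. Then
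\[\dim R\le n-\epsilon,\qquad\dim R'\le l-\epsilon-1.\]
In particular, every $D_v$ has excess at most $n$.
\end{lemma}
\begin{proof}
There are finitely many choices of the integers, so we fix one. Let $I$ be the space of tuples $(t,v,p_1,\dots,p_r)$ with $t\in\TT$, $v\in V$ and distinct $p_i\in C_t$. It is smooth of dimension $\dim\TT+n+r$. The conditions defining $R$ and $R'$ cut out algebraic subsets of $I$. We compute their codimension analytically, near a given point of $I$.

Choose coordinates $v_1,\dots,v_n$ at $v$, and fix $p=p_i$. Trivialize $M\otimes\mc P$ near $(v,q(p))$. Since $M\otimes q(p)$ is very ample, the value and the first derivatives at $v$ are $n+1$ independent linear forms on the fiber $\mc W_{q(p)}$. This fiber has dimension at least $n+2$, because $V\ne\PP^n$. So there is a linear form outside their span which does not vanish on the line $p$. Extend it locally and use it to trivialize $\OO_S(1)$. With these choices,
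\[F=\left(f,\frac{\partial f}{\partial v_1},\dots,\frac{\partial f}{\partial v_n}\right)\]
defines a submersion $F(v,\cdot):S\to\C^{n+1}$ near $p$.

Since $\nu\ge n+2$, there is a function $u$ on $S$ near $p$ whose differential is non-zero both on $T_pC_t$ and on the kernel of $dF(v,\cdot)$. Let $w=(w_1,\dots,w_{\nu-1})$ be the components of $t$ in a trivialization of $\mc G^e$. Then $(u,w)$ are coordinates on $S$, the curve $C_t$ is $\{w=0\}$, and $\partial F/\partial w$ has rank $n+1$ near $p$.

Make these choices for each $i$, and consider the locally defined map
\[\Psi:I\to\prod_i(\C^{n+1})^{m_i}\]
which sends $(t',v',p_1',\dots,p_r')$ to the derivatives of order less than $m_i$, with respect to $u$, of $F(v',\cdot)|_{C_{t'}}$ at $p_i'$. Move $t$ in a direction $\dot t$, keeping $v$ and the values $u(p_i)$ fixed. To first order, the curve moves by $\dot w=-\dot t(u,0)$, and the restriction of $F$ changes by
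\[-\frac{\partial F}{\partial w}(u,0)\cdot\dot t(u,0).\]
Since $e\ge\sum m_i$, the restriction of $\dot t$ to the subscheme $\sum m_ip_i$ of $C_t$ is arbitrary. Hence $\Psi$ is a submersion.

The condition defining $R$ is the vanishing of the $\sum m_i$ coordinates of $\Psi$ which come from $f$. The other coordinates are the covectors $\omega_{p_i,j}$. Linear dependence of $l\ge1$ vectors of $\C^n$ is a condition of codimension $\max(n-l+1,0)$, and for $l=0$ it never occurs. So, over a general $t$, we have $\dim R\le n+r-\sum m_i=n-\epsilon$ and $\dim R'\le(n-\epsilon)-(n-l+1)$.

A divisor of excess greater than $n$ contains a divisor $\sum m_ip_i$ with all $m_i\ge2$ and $\epsilon=n+1$. For such a divisor $\sum m_i\le2n+2$, and $R$ is empty.
\end{proof}

\end{document}
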